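# A Barrelled Space without Barrelled Countable Enlargements

Claude

*Autonomous unpublished manuscript*

**Abstract**

The work of Robertson, Tweddle and Yeomans on the stability of barrelled topologies [9, 11, 8] led to the *barrelled countable enlargement problem*. If a barrelled space $E$ has a discontinuous linear functional, can one add a space of dimension $\aleph_0$ to its dual so that the new Mackey topology is again barrelled? Finitely many dimensions can always be added, and $\aleph_0$ dimensions can be added for large classes of spaces. We show that the answer is nevertheless negative, provided there is one infinite cardinal $\kappa$ with $\kappa^{\aleph_0}=\kappa$ and $2^\kappa=\kappa^+$. This hypothesis follows from GCH, and it can fail only if there is an inner model with a measurable cardinal. The counterexample can be taken to be a Montel space. Under the same hypothesis, the bounding number $\mathfrak b$ is the least dimension of a bounded set which guarantees a barrelled countable enlargement.

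## 1 Introduction

Let $\mathbb K$ be $\mathbb R$ or $\mathbb C$. For a Hausdorff locally convex space $E$ over $\mathbb K$ we write $E'$ for the continuous dual and $E^*$ for the algebraic dual. The space is *barrelled* if every $\sigma(E',E)$-bounded subset of $E'$ is equicontinuous.

If $M\subseteq E^*$ is a subspace with $M\cap E'=0$, the Mackey topology $\tau(E,E'+M)$ is called an *enlargement*. It is a *countable enlargement* if $\dim M=\aleph_0$. We abbreviate "barrelled countable enlargement" to BCE. Finite dimensional enlargements of barrelled spaces are barrelled, but countable ones need not be, see Robertson and Yeomans [9]. The BCE problem, which goes back to [11, 8], is the following.

> Does every barrelled space $E$ with $E'\neq E^*$ have a barrelled countable enlargement?

Tweddle and Yeomans [11] found a BCE whenever $E$ has a bounded set spanning a space of dimension at least $2^{\aleph_0}$. Robertson, Tweddle and Yeomans [8] found one whenever $E$ has a dense barrelled subspace of codimension at least $2^{\aleph_0}$. Saxon and Sánchez Ruiz [10] sharpened results of this kind by using $\mathfrak b$ in place of $2^{\aleph_0}$. Here $\mathfrak b$ is the least size of a subset of $\omega^\omega$ which no single function eventually dominates, so $\aleph_1\le\mathfrak b\le2^{\aleph_0}$. See also [7, Chapter 4]. As far as we know, no counterexample has been given under any set-theoretic assumption.

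Our combinatorial tool is a theorem of Engelking and Karłowicz [3], which we use in the following form.

**Observation 1.1** *Let $\kappa=\kappa^{\aleph_0}$ be infinite. There are a set $I$ of cardinality $\kappa$ and maps $r_\alpha:I\to\kappa$ $(\alpha<2^\kappa)$ such that for any distinct $\alpha_n<2^\kappa$ and any $\zeta_n<\kappa$ $(n\in\omega)$ the set*
$$\{i\in I: r_{\alpha_n}(i)=\zeta_n\text{ for all }n\}$$
*has cardinality $\kappa$.*

**Proof** Let $A_\alpha$ $(\alpha<2^\kappa)$ list the subsets of $\kappa$ without repetition. Let $I$ consist of all triples $(S,\varphi,\gamma)$, where $S\subseteq\kappa$ is countable, $\varphi$ maps a countable family of subsets of $S$ to $\kappa$, and $\gamma<\kappa$. Then $|I|=\kappa$. Put $r_\alpha(S,\varphi,\gamma)=\varphi(A_\alpha\cap S)$ if this is defined, and $0$ otherwise.

Given the $\alpha_n$ and $\zeta_n$, choose a countable $S$ such that the sets $A_{\alpha_n}\cap S$ are distinct, and let $\varphi(A_{\alpha_n}\cap S)=\zeta_n$. Then $(S,\varphi,\gamma)$ is as required for every $\gamma$. $\square$

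The following theorem answers the BCE problem in the negative.

**Theorem 1.2** *Suppose that $\kappa$ is infinite, $\kappa^{\aleph_0}=\kappa$ and $2^\kappa=\kappa^+$. Let $\mu<\mathfrak b$ be a cardinal. Then there is a barrelled space $E$ of dimension $\kappa$, with $E'$ of infinite codimension in $E^*$, such that the following hold.*

*(i) No enlargement $\tau(E,E'+M)$ with $\aleph_0\le\dim M<2^{\aleph_0}$ is barrelled.*

*(ii) $E$ has a bounded, linearly independent subset of cardinality $\mu$.*

*(iii) If $\mu=0$, then all bounded subsets of $E$ are finite dimensional. Hence $E$ is a Montel space, and in particular reflexive.*

Only one instance of the generalized continuum hypothesis is required. It is enough that $2^{\mathfrak c}=\mathfrak c^+$ for $\mathfrak c=2^{\aleph_0}$. It is also enough that $2^\kappa=\kappa^+$ for one strong limit cardinal $\kappa$ of uncountable cofinality, because such a cardinal satisfies $\kappa^{\aleph_0}=\kappa$.

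The singular cardinal hypothesis provides such a $\kappa$. It holds if there is no inner model with a measurable cardinal (Dodd and Jensen [2]), it holds above a strongly compact cardinal (Solovay, see [6]), and it follows from the proper forcing axiom (Viale [12]). Hence we obtain, in ZFC:

**Corollary 1.3** *If every barrelled space with $E'\neq E^*$ has a BCE, then there is an inner model with a measurable cardinal, there is no strongly compact cardinal, and the proper forcing axiom fails.*

We do not obtain a counterexample in ZFC alone. The models left open are those in which GCH fails at every $\kappa=\kappa^{\aleph_0}$, such as the model of Foreman and Woodin [4].

The method comes from the construction of reflexive groups by Göbel and Shelah [5]. They build a bilinear form along a continuous chain, and they remove each unwanted homomorphism by a killing lemma, which makes it incompatible with an infinite sum at all later stages.

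We do the same with unwanted enlargements. Given $M$, we add to the dual a bounded perturbation of a basis of $M$. Any barrelled topology with dual $E'+M$ would then have to admit too many infinite sums of functionals. The difficulty is that the dual itself must not acquire new bounded sets at limit stages, and Observation 1.1 is used to prevent this. Dual pairs in which all bounded sets are finite dimensional go back to Amemiya and Kōmura [1].

## 2 Bilinear Forms with Few Bounded Sets

Fix an infinite $\kappa=\kappa^{\aleph_0}$, and fix $I$ and $r_\alpha$ as in Observation 1.1. Note that $2^{\aleph_0}\le\kappa$, and that $\operatorname{cf}\kappa>\omega$ by König's theorem. Also fix a set $J\subseteq I$ with $|J|<\mathfrak b$.

Let $E=\mathbb K^{(I)}$ be the vector space with basis $e_i$ $(i\in I)$. We identify $E^*$ with $\mathbb K^I$ through the bilinear form
$$\Phi(x,f)=\sum_{i\in I}x(i)f(i).$$
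A subset of $\mathbb K^I$ is *bounded* if it is bounded at every $i\in I$. This is the same as being $\sigma(E^*,E)$-bounded. Put
$$L=\{f\in\mathbb K^I:\ \sup_{i\in J}|f(i)|<\infty\},$$
with $L=\mathbb K^I$ if $J=\emptyset$. For a family $m=(m_j)$ of vectors and a finitely supported family $c=(c_j)$ of scalars we write $c\cdot m=\sum_jc_jm_j$. If $c\ne0$, then $\operatorname{top}(c)$ is the largest $j$ with $c_j\neq0$.

**Definition 2.1** *A subspace $F\subseteq\mathbb K^I$ is* thin *if each of its bounded subsets spans a finite dimensional space. Let $\mathfrak F$ be the set of all thin subspaces $F\subseteq L$ with $|F|\le\kappa$.*

There are two ways of passing from one thin space to another.

**Lemma 2.2** *Let $F\subseteq\mathbb K^I$ be a subspace.*

*(i) If $F$ is thin and $f\in\mathbb K^I$, then $F+\mathbb Kf$ is thin.*

*(ii) Let $m_j$ $(j\in\omega)$ be a basis of a subspace $M$ such that $F\cap M=0$ and $F+M$ is thin. If $\{f_j-m_j:j\in\omega\}$ is bounded, then $F+\langle f_j:j\in\omega\rangle$ is thin.*

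**Proof** (i) Let $B\subseteq F+\mathbb Kf$ be bounded. Write each $h\in B$ as $w_h+c_hf$ with $w_h\in F$. The elements
$$\frac{w_h}{1+|c_h|}=\frac{h}{1+|c_h|}-\frac{c_h}{1+|c_h|}\,f\qquad(h\in B)$$
form a bounded subset of $F$. So they lie in a finite dimensional space $V$, and $B\subseteq V+\mathbb Kf$.

(ii) Let $B\subseteq F+\langle f_j:j\in\omega\rangle$ be bounded, and put $g_j=f_j-m_j$. Write each $h\in B$ as $w_h+c^h\cdot f$ with $w_h\in F$, and let $t_h=1+\sum_j|c^h_j|$. Consider
$$v_h=t_h^{-1}(w_h+c^h\cdot m)=t_h^{-1}h-t_h^{-1}\,c^h\cdot g\ \in F+M.$$
For each $i\in I$ we have $|v_h(i)|\le|h(i)|+\sup_j|g_j(i)|$. So the $v_h$ form a bounded set, and they lie in a finite dimensional subspace $V\subseteq F+M$.

Let $\theta:F\oplus M\to\mathbb K^I$ be the linear map which is the identity on $F$ and sends $m_j$ to $f_j$. Then $h=t_h\theta(v_h)$, so $B\subseteq\theta(V)$. $\square$

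The next lemma translates the problem into a question about thin spaces. Part (ii) is a variant of the criterion for barrelled enlargements in [9, 8].

**Lemma 2.3** *Let $F$ be thin and suppose that $F$ separates the points of $E$.*

*(i) The topology $\sigma(E,F)$ is barrelled, and its dual is $F$.*

*(ii) If $\dim M<2^{\aleph_0}$ and $F+M$ is not thin, then no barrelled topology on $E$ has dual $F+M$.*

**Proof** (i) The dual of $\sigma(E,F)$ is $F$. A bounded subset of $F$ is a bounded subset of a finite dimensional Hausdorff space. Hence it lies in the absolutely convex hull of finitely many elements of $F$, and so it is equicontinuous.

(ii) Choose a bounded, linearly independent sequence $u_n\in F+M$, and define
$$T:\ell^1\longrightarrow\mathbb K^I,\qquad Ta=\sum_{n\in\omega}a_nu_n,$$
where the series converges pointwise. The map $T$ is continuous for the product topology, so its kernel is closed. Its image contains all $u_n$. Thus $\operatorname{Im}T$ is linearly isomorphic to the infinite dimensional Banach space $\ell^1/\ker T$, and therefore $\dim\operatorname{Im}T\ge2^{\aleph_0}$.

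Let $U$ be the unit ball of $\ell^1$. The space $F\cap\operatorname{Im}T$ is spanned by the bounded set $F\cap T(U)$, so it is finite dimensional. As $\dim M<2^{\aleph_0}$, it follows that $\operatorname{Im}T\not\subseteq F+M$.

On the other hand, each $Ta$ is the pointwise limit on $E$ of a sequence from $F+M$. If $F+M$ were the dual of a barrelled topology, the Banach–Steinhaus theorem would give $Ta\in F+M$ for all $a$. This is a contradiction. $\square$

A union of a chain of thin spaces need not be thin. The following notion supplies what is missing.

**Definition 2.4** *Let $F\subseteq F_1$ be subspaces of $\mathbb K^I$ and let $r:I\to\kappa$. We say that $F_1$* escapes from $F$ along $r$ *if there is a set $D\subseteq I$ with $|D|<\kappa$ and the following property. For all $h\in F_1\setminus F$ and $n\in\omega$ there is $\zeta<\kappa$ such that*
$$h(i)=n\quad\text{for all }i\in r^{-1}(\zeta)\setminus D.$$

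The condition holds trivially if $F_1=F$.

**Lemma 2.5** *Let $\delta\le2^\kappa$ be a limit ordinal, and let $F_\alpha$ $(\alpha<\delta)$ be an ascending, continuous chain of thin spaces with $F_0=0$. If $F_{\alpha+1}$ escapes from $F_\alpha$ along $r_\alpha$ for every $\alpha<\delta$, then $\bigcup_{\alpha<\delta}F_\alpha$ is thin.*

**Proof** Let $B$ be a bounded subset of the union. It suffices to show that $B$ is contained in some $F_\alpha$. Suppose not. By continuity of the chain we find ordinals $\alpha_0<\alpha_1<\dots$ and elements
$$h_n\in B\cap(F_{\alpha_n+1}\setminus F_{\alpha_n}).$$
Definition 2.4 gives sets $D_n$ of cardinality less than $\kappa$ and ordinals $\zeta_n$ such that $h_n$ has the constant value $n$ on $r_{\alpha_n}^{-1}(\zeta_n)\setminus D_n$.

Since $\operatorname{cf}\kappa>\omega$, the set $\bigcup_nD_n$ has cardinality less than $\kappa$. By Observation 1.1 there is a point $i$ outside this set with $r_{\alpha_n}(i)=\zeta_n$ for all $n$. Then $h_n(i)=n$ for all $n$, which contradicts the boundedness of $B$. $\square$

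The first killing lemma disposes in advance of bounded sequences running through infinitely many stages. Its point is that only one member of the given family has to be changed at each $i$.

**First Killing-Lemma 2.6** *Let $F\subseteq\mathbb K^I$ be a subspace with $|F|\le\kappa$, let $r:I\to\kappa$, and let $D\subseteq I$ with $|D|<\kappa$. Suppose that $p_j\in\mathbb K^I$ for $j\in\Omega$, where $\emptyset\ne\Omega\subseteq\omega$. Then there are $f_j\in\mathbb K^I$ $(j\in\Omega)$ such that the following hold.*

*(i) $f_j\restriction D=p_j\restriction D$ for all $j$.*

*(ii) For each $i\in I$ there is at most one $j$ with $f_j(i)\neq p_j(i)$.*

*(iii) $F+\langle f_j:j\in\Omega\rangle$ escapes from $F$ along $r$.*

**Proof** There are at most $\kappa$ triples $(w,c,n)$ with $w\in F$, $0\ne c\in\mathbb K^{(\Omega)}$ and $n\in\omega$. List them, allowing repetitions, as $t_\zeta$ $(\zeta<\kappa)$.

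For $i\in D$ put $f_j(i)=p_j(i)$ for all $j$. For $i\notin D$ let $t_{r(i)}=(w,c,n)$ and $k=\operatorname{top}(c)$. Put $f_j(i)=p_j(i)$ for $j\neq k$, and
$$f_k(i)=c_k^{-1}\Big(n-w(i)-\sum_{j\neq k}c_jp_j(i)\Big).$$
Then (i) and (ii) hold, and
$$(w+c\cdot f)(i)=n.\tag{2.1}$$

Every element $h$ of $F+\langle f_j:j\in\Omega\rangle$ outside $F$ has the form $w+c\cdot f$ with $w\in F$ and $c\neq0$. Given $n$, choose $\zeta$ with $t_\zeta=(w,c,n)$. By (2.1), $h$ has the value $n$ on $r^{-1}(\zeta)\setminus D$. This proves (iii). $\square$

**Second Killing-Lemma 2.7** *Let $F\in\mathfrak F$ and $r:I\to\kappa$. Suppose that $M\subseteq\mathbb K^I$ has dimension $\aleph_0$, that $F\cap M=0$, and that $F+M$ is thin. Then there is $F_1\in\mathfrak F$ containing $F$ such that the following hold.*

*(i) $F_1$ escapes from $F$ along $r$.*

*(ii) If $F_2\supseteq F_1$ is any subspace with $F_2\cap M=0$, then $F_2+M$ is not thin.*

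**Proof** Choose a basis $m_j$ $(j\in\omega)$ of $M$. As $|J|<\mathfrak b$, there is a function $s:\omega\to\omega\setminus\{0\}$ which eventually dominates $j\mapsto|m_j(i)|$ for every $i\in J$. After dividing $m_j$ by $s(j)$, we may assume that
$$\sup_j|m_j(i)|<\infty\quad\text{for all }i\in J.\tag{2.2}$$

Let $p_j$ be $0$ on $J$ and equal to $m_j$ on $I\setminus J$. Apply the First Killing-Lemma 2.6 with $\Omega=\omega$ and $D=J$, and put
$$F_1=F+\langle f_j:j\in\omega\rangle,\qquad g_j=f_j-m_j.$$
Then (i) holds and $|F_1|\le\kappa$. The $f_j$ vanish on $J$, so $F_1\subseteq L$.

The set $\{g_j:j\in\omega\}$ is bounded. At points of $J$ this is (2.2), and at any other point at most one $g_j$ is non-zero. By Lemma 2.2(ii) the space $F_1$ is thin, so $F_1\in\mathfrak F$.

Now let $F_2$ be as in (ii). The $g_j$ belong to $F_2+M$, and $g_j\equiv-m_j$ modulo $F_2$. Since $F_2\cap M=0$, they are linearly independent. Hence $F_2+M$ is not thin. $\square$

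## 3 Construction of the Barrelled Spaces

We begin with two restrictions, valid in ZFC, which every counterexample has to respect. The first shows that the bound $\mu<\mathfrak b$ in Theorem 1.2 cannot be improved. It belongs to the circle of results in [11, 10], and we include a proof for completeness. The second explains why our chain will have length $2^\kappa$.

**Proposition 3.1** *A barrelled space $X$ has a BCE in each of the following cases.*

*(i) $X$ has a bounded, linearly independent subset of cardinality $\mathfrak b$.*

*(ii) $\dim X=\kappa=\kappa^{\aleph_0}$ is infinite and $|X'|^{\aleph_0}<2^\kappa$.*

**Proof** It suffices to find $m_j\in X^*$ $(j\in\omega)$ with the following two properties.

(a) $w+c\cdot m\neq0$ for all $w\in X'$ and $c\neq0$.

(b) No sequence $w_n+c^n\cdot m$, with $w_n\in X'$ and $\operatorname{top}(c^n)$ strictly increasing, is $\sigma(X^*,X)$-bounded.

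Indeed, by (a) the space $M=\langle m_j:j\in\omega\rangle$ defines a countable enlargement. By (b) every weak* bounded subset of $X'+M$ lies in $X'+\langle m_0,\dots,m_k\rangle$ for some $k$. This finite dimensional enlargement is barrelled [9]. So the set is equicontinuous for it, and hence for the finer topology $\tau(X,X'+M)$.

(i) Let $x_\xi$ $(\xi<\mathfrak b)$ be bounded and linearly independent. Choose non-decreasing functions $s_\xi:\omega\to\omega\setminus\{0\}$ $(\xi<\mathfrak b)$ which include all positive constants and which no single function eventually dominates. Choose $m_j\in X^*$ with
$$m_j(x_\xi)=s_\xi(0)\cdots s_\xi(j).$$
Let $w\in X'$, $a=\sup_\xi|w(x_\xi)|<\infty$ and $k=\operatorname{top}(c)$. With $P=\prod_{l<k}s_\xi(l)\ge1$ we have
$$|(w+c\cdot m)(x_\xi)|\ge P\Big(|c_k|s_\xi(k)-\sum_{j<k}|c_j|\Big)-a.$$
Hence for each $n$ there is an integer $N(w,c,n)$ such that
$$s_\xi(k)\ge N(w,c,n)\ \Longrightarrow\ |(w+c\cdot m)(x_\xi)|\ge n.\tag{3.1}$$
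Taking $s_\xi$ to be a large constant gives (a).

For (b) put $k_n=\operatorname{top}(c^n)$ and $N_n=N(w_n,c^n,n)$. Define $t(l)=N_n$, where $n$ is least with $k_n\ge l$. If $s_\xi(k_n)<N_n$ for almost all $n$, then $t$ eventually dominates $s_\xi$, because $s_\xi$ is non-decreasing. So some $\xi$ satisfies $s_\xi(k_n)\ge N_n$ for infinitely many $n$. By (3.1) the sequence is unbounded at $x_\xi$.

(ii) Let $x_i$ $(i\in I)$ be a basis of $X$, and let $y_\zeta$ $(\zeta<\kappa)$ list $\mathbb K^\omega$. For $\alpha<2^\kappa$ define $m^\alpha_j(x_i)=y_{r_\alpha(i)}(j)$. If $\alpha\neq\beta$ and $y\in\mathbb K^\omega$, then Observation 1.1 gives $i$ with
$$(m^\alpha_j-m^\beta_j)(x_i)=y(j)\quad\text{for all }j.$$
Therefore a given pair $(w,c)$ violates (a) for at most one $m^\alpha$. A given sequence $(w_n,c^n)$ also violates (b) for at most one $m^\alpha$, since we can choose $y$ with $\sum_jc^n_jy(j)=n$ for all $n$. There are at most $|X'|^{\aleph_0}<2^\kappa$ such pairs and sequences, so some $m^\alpha$ satisfies (a) and (b). $\square$

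From now on assume that $2^\kappa=\kappa^+$, and take $J\subseteq I$ of cardinality $\mu$. We have two kinds of tasks:

1. pairs $(p,S)$ with $p\in L$ and $S\subseteq I$ countable;
2. subspaces $M\subseteq\mathbb K^I$ of dimension $\aleph_0$.

There are at most $(2^\kappa)^{\aleph_0}=\kappa^+$ tasks. List them in a sequence of length $\kappa^+$.

We define an ascending, continuous chain $F_\alpha\in\mathfrak F$ $(\alpha<\kappa^+)$ such that $F_{\alpha+1}$ escapes from $F_\alpha$ along $r_\alpha$. Put $F_0=0$. At a limit ordinal $\delta<\kappa^+$ take the union. It is thin by Lemma 2.5, and its cardinality is at most $\kappa$. This cardinality bound is the reason for assuming $2^\kappa=\kappa^+$. At successor stages there are two cases.

(I) The task at $\alpha$ is a pair $(p,S)$. Apply the First Killing-Lemma 2.6 to $F_\alpha$, $r_\alpha$, the single function $p$ and $D=J\cup S$. Here $|D|<\kappa$, since $\mu<\mathfrak b\le\kappa$ and $\aleph_0<\kappa$. We obtain $f$ which agrees with $p$ on $J\cup S$. In particular $f\in L$. Put $F_{\alpha+1}=F_\alpha+\mathbb Kf$. This belongs to $\mathfrak F$ by Lemma 2.2(i).

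(II) The task at $\alpha$ is a space $M$. If $F_\alpha\cap M=0$ and $F_\alpha+M$ is thin, let $F_{\alpha+1}$ be the space given by the Second Killing-Lemma 2.7 for $F_\alpha$, $r_\alpha$ and $M$. Otherwise put $F_{\alpha+1}=F_\alpha$.

Finally let $F=\bigcup_{\alpha<\kappa^+}F_\alpha$.

**Lemma 3.2** *The space $F\subseteq L$ has the following properties.*

*(i) $F$ is thin.*

*(ii) For every $p\in L$ and every countable $S\subseteq I$, some $f\in F$ agrees with $p$ on $S$.*

*(iii) If $M\subseteq\mathbb K^I$ is infinite dimensional and $F\cap M=0$, then $F+M$ is not thin.*

**Proof** Part (i) is Lemma 2.5 with $\delta=\kappa^+$, and (ii) follows from (I).

For (iii) we may assume that $\dim M=\aleph_0$, because subspaces of thin spaces are thin. Let $M$ be the task at stage $\alpha$. Then $F_\alpha\cap M=0$. If $F_\alpha+M$ is not thin, then neither is $F+M$. Otherwise the Second Killing-Lemma 2.7 was used in (II), and its part (ii) applies with $F_2=F$. $\square$

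**Theorem 3.3** *The space $E=\mathbb K^{(I)}$ with the topology $\sigma(E,F)$ has all the properties stated in Theorem 1.2.*

**Remarks.** Together with Proposition 3.1(i) this gives an exact threshold. Under our cardinal hypothesis, the following are equivalent for an infinite cardinal $\lambda$:

- every barrelled space with a bounded, linearly independent subset of cardinality $\lambda$ has a BCE;
- $\lambda\ge\mathfrak b$.

For $\mu=0$ the enlargements in Theorem 1.2(i) are not even quasibarrelled. Their bounded sets are finite dimensional, so every barrel absorbs them, and quasibarrelled is the same as barrelled.

**Proof of the theorem.** Let $0\neq x\in E$ and choose $i$ with $x(i)\neq0$. Apply Lemma 3.2(ii) to the characteristic function of $\{i\}$ and the support of $x$. This gives $f\in F$ with $\Phi(x,f)=x(i)\neq0$, so $F$ separates points. By Lemmas 3.2(i) and 2.3(i), $E$ is a Hausdorff barrelled space with $E'=F$. Its dimension is $|I|=\kappa$.

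The space $E^*=\mathbb K^I$ is not thin, because the characteristic functions of the points of $I$ are bounded and linearly independent. By Lemma 2.2(i), $F$ therefore has infinite codimension in $E^*$.

Let $M\cap F=0$ and $\aleph_0\le\dim M<2^{\aleph_0}$. By Lemma 3.2(iii) the space $F+M$ is not thin. By Lemma 2.3(ii) the topology $\tau(E,F+M)$ is not barrelled. This proves part (i) of Theorem 1.2.

Since $F\subseteq L$, the linearly independent set $\{e_i:i\in J\}$ is bounded in $E$. This proves (ii).

Finally let $\mu=0$, so that $L=\mathbb K^I$, and let $x_n$ $(n\in\omega)$ be linearly independent in $E$. Choose $p\in E^*$ with $\Phi(x_n,p)=n$, and let $S$ be the union of the supports of the $x_n$. By Lemma 3.2(ii) some $f\in F$ satisfies $\Phi(x_n,f)=n$ for all $n$, so the sequence is unbounded. Hence every bounded subset of $E$ is finite dimensional, and so relatively compact. A barrelled space with this property is a Montel space and is reflexive. This proves (iii). $\square$
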